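\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PShv}{\mathsf{PShv}}
\newcommand{\Shv}{\mathsf{Shv}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\fCat}{\mathsf{fCat}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\fN}{\mathsf{fN}}
\newcommand{\cd}{\mathsf{cd}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\ob}{\mathsf{ob}}
\newcommand{\bTheta}{\mathbf{\Theta}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\cC}{\mathcal{C}}
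\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Segal sheaves and flags: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayala and Francis identified Segal sheaves on $\bTheta_n$ with flagged
$(\infty,n)$-categories. We give a short proof of their theorem by induction
on hom-sheaves. What we need about univalent-completion is proved from the
definitions, using the triangulation of a prism and descent for spaces.
No model structures, theory of enriched $\infty$-categories, comparison of
models, or Cartesian closure of Segal sheaves enter.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Segal sheaf $X$ on $\bTheta_n$ carries more information than its
univalent-completion $LX$. The nerve of a group, for instance, completes to
the classifying space, and one needs a base point to get the group back.
Ayala and Francis~\cite{AF} described the missing information in general: $X$
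amounts to the flag
\[
L(X_{\leq 0})\longrightarrow L(X_{\leq 1})\longrightarrow\cdots
\longrightarrow L(X_{\leq n})
\]
of completions of its truncations, and the flags that arise are characterized
by connectivity.

In this note we deduce their theorem from three assertions, given here
informally.
\begin{enumerate}
\item (Lemma~\ref{whitehead}) A fully faithful, surjective functor between
$(\infty,n)$-categories is an equivalence.
\item (Lemma~\ref{nerve}) The nerve of a flag $\cC_0\to\dots\to\cC_n$ has the
objects of $\cC_0$. Its hom-sheaves are the nerves of the shorter flags
$\Hom_{\cC_1}(x,y)\to\dots\to\Hom_{\cC_n}(x,y)$.
\item (Proposition~\ref{completion}) The map $X\to LX$ is surjective on
objects, and is a univalent-completion on each hom-sheaf.
\end{enumerate}
By (2) and (3), both directions of the comparison commute with passing to
hom-sheaves, so the theorem for $n$ reduces to the theorem for $n-1$. The
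induction starts at $n=0$; the case $n=1$ is not assumed. Most of the work is
in (3), and it comes down to the fact that composing with an invertible arrow
is an equivalence.

\subsection*{Conventions}
Presheaves take values in the $\infty$-category of spaces, and objects are
identified with the presheaves they represent. For presheaves $A$ and $X$ we
put $X(A):=\Map(A,X)$ and $X^A:=X(-\times A)$. \emph{Surjective} means
surjective on path components, and $|-|$ is the colimit of a simplicial
object. Besides the formalism of limits, colimits and adjunctions, we use the
following standard facts.
\begin{itemize}
\item[(F1)] Colimits of spaces, hence of presheaves, are stable under base
change. The functor $|-|$ preserves finite products, and $V_0\to|V_\bullet|$
is surjective for each simplicial space $V_\bullet$
(\cite[\S5.5.8, \S6.1]{HTT}).
\item[(F2)] (Descent.) If every naturality square of a map
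$V_\bullet\to W_\bullet$ of simplicial spaces is a pullback, then
$V_m\to|V_\bullet|\times_{|W_\bullet|}W_m$ is an equivalence for each $m$
(\cite[Theorem~6.1.3.9]{HTT}).
\item[(F3)] Let $L$ be an endofunctor and $\eta\colon\id\to L$ a
transformation. If $\eta_{LX}$ and $L\eta_X$ are equivalences for all $X$,
then $\eta$ exhibits $L$ as left adjoint to the inclusion of its essential
image (\cite[Proposition~5.2.7.4]{HTT}).
\item[(F4)] Composition in a Segal space is associative and unital up to
homotopy (\cite[\S5]{rezk}). Hence composing with an arrow that has a
homotopy inverse is an equivalence between mapping spaces.
\end{itemize}

\subsection{Setup and main result}

We recall Joyal's category $\bTheta_n$ in the form given by
Berger~\cite{berger}.

\begin{definition}\label{theta}
The category $\bTheta_0$ is terminal, with object $[0]$. For $n>0$, the objects
of $\bTheta_n$ are the expressions $[p](S_1,\dots,S_p)$ with $[p]\in\bDelta$
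and $S_j\in\bTheta_{n-1}$. A morphism
$[q](U_1,\dots,U_q)\to[p](S_1,\dots,S_p)$ consists of
$\sigma\colon[q]\to[p]$ and morphisms $U_i\to S_j$ for
$\sigma(i-1)<j\leq\sigma(i)$.
\end{definition}

The object $\ast:=[0]$ is final, and $\ob X:=X(\ast)$ is the \emph{space of
objects} of a presheaf $X$. For $n>0$ we regard simplicial sets as presheaves
on $\bTheta_n$ through the projection $\bTheta_n\to\bDelta$. The $p$-simplex
then becomes $[p]:=[p](\ast,\dots,\ast)$.

\begin{notation}
Let $n>0$.
\begin{itemize}
\item For $A_1,\dots,A_p\in\PShv(\bTheta_{n-1})$, we write
$[p](A_1,\dots,A_p)$ for the presheaf
\begin{equation}\label{wreath}
[q](U_1,\dots,U_q)\longmapsto
\coprod_{\sigma\colon[q]\to[p]}\ \prod_{0<i\leq q}\
\prod_{\sigma(i-1)<j\leq\sigma(i)}A_j(U_i)~.
\end{equation}
This is the intertwining functor of~\cite[4.4]{rezk-n}. It is functorial for
morphisms of the shape in Definition~\ref{theta}, and agrees with that
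definition when the $A_j$ are representable. We put $\Sigma A:=[1](A)$. The
$k$-cell and its boundary are $c_k:=\Sigma^k(\ast)$ and
$\partial c_k:=\Sigma^k(\emptyset)$.

\item The functor $\ob$ has a right adjoint $\cd$, with
$\cd(V)\bigl([p](S_1,\dots,S_p)\bigr)=V^{p+1}$. We put
$E^m:=\cd\{0,\dots,m\}$. Thus $E:=E^1$ is the nerve of the free isomorphism.

\item Let $A,X\in\PShv(\bTheta_n)$ with $\ob A=\{0,\dots,p\}$. We write
$X(A;x)$ for the fiber of $X(A)\to(\ob X)^{p+1}$ over $x=(x_0,\dots,x_p)$.
For $x,y\in\ob X$, the presheaf $\Hom_X(x,y)$ on $\bTheta_{n-1}$ is
$S\mapsto X(\Sigma S;x,y)$.
\end{itemize}
\end{notation}

\begin{definition}[\cite{rezk-n}]\label{segal}
Every presheaf on $\bTheta_0$ is a \emph{Segal sheaf}. For $n>0$, a presheaf
$X$ on $\bTheta_n$ is a \emph{Segal sheaf} if each $\Hom_X(x,y)$ is a Segal
sheaf, called a \emph{hom-sheaf} of $X$, and if the restriction map
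\begin{equation}\label{segal.map}
X(T;x)\longrightarrow\prod_{0<j\leq p}\Hom_X(x_{j-1},x_j)(S_j)
\end{equation}
is an equivalence for all $T=[p](S_1,\dots,S_p)$ and $x\in(\ob X)^{p+1}$.
A Segal sheaf is \emph{univalent}, or an \emph{$(\infty,n)$-category}, if
$X(c_k)\to X(\Sigma^kE)$ is an equivalence for $0\leq k<n$. These conditions
define full $\infty$-subcategories
\[
\Cat_n~\subset~\Shv(\bTheta_n)~\subset~\PShv(\bTheta_n)~.
\]
\end{definition}

\begin{remark}
This is the recursive form of the usual Segal condition, which~\cite{AF}
phrases as descent for Segal covers. It is equivalent to asking that $X(T)$ be
the limit of the values of $X$ on the cells covering $T$
(\cite[\S2]{haugseng}).
\end{remark}

For $0\leq i\leq n$, the inclusion $\iota\colon\bTheta_i\hookrightarrow
\bTheta_n$ has a left adjoint $\tau_i$, given by $\tau_0T=\ast$ and
$\tau_i\bigl([p](S_1,\dots,S_p)\bigr)=
[p](\tau_{i-1}S_1,\dots,\tau_{i-1}S_p)$. Left Kan extension $\iota_!$ is
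therefore restriction along $\tau_i$. We put
\[
X_{\leq i}:=\iota_!\iota^\ast X~,\qquad\text{so that}\qquad
X_{\leq i}(T)=X(\tau_iT)~.
\]
Call $X$ \emph{$i$-dimensional} if $X_{\leq i}\to X$ is an equivalence. The
functor $(-)_{\leq i}$ preserves colimits, and is the coreflection onto the
$i$-dimensional presheaves. The $i$-dimensional objects of $\Cat_n$ are the
$(\infty,i)$-categories.

\begin{definition}[\cite{AF}]
A functor $\cC\to\cD$ between $(\infty,n)$-categories is
\emph{$i$-connective} if
\begin{equation}\label{lifting}
\cC(c_k)\longrightarrow\cC(\partial c_k)\times_{\cD(\partial c_k)}\cD(c_k)
\end{equation}
is surjective for $0\leq k\leq i$. The full $\infty$-subcategory
$\fCat_n\subset\Fun([n],\Cat_n)$ of \emph{flagged $(\infty,n)$-categories}
consists of those $\cC_\bullet$ such that $\cC_i$ is $i$-dimensional and
$\cC_i\to\cC_j$ is $i$-connective for all $i\leq j$.
\end{definition}

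The \emph{nerve} of any sequence
$\cC_\bullet\in\Fun\bigl([n],\PShv(\bTheta_n)\bigr)$ is the presheaf
\[
\fN(\cC_\bullet)\colon T\longmapsto\Map(T_{\leq\bullet},\cC_\bullet)~.
\]
On $\fCat_n$, this is the restricted Yoneda functor along the embedding
$T\mapsto T_{\leq\bullet}$ of $\bTheta_n$. The following is Theorem~0.26
of~\cite{AF}. Our proof concludes in~\S\ref{sec.main}.

\begin{theorem}[Ayala--Francis]\label{main}
For each $n\geq0$, the functor $\fN\colon\fCat_n\to\PShv(\bTheta_n)$ is fully
faithful, and its essential image is $\Shv(\bTheta_n)$.
\end{theorem}

\begin{remark}[Other proofs]
The adjunction of~\S\ref{sec.adjunction} is that of~\cite{AF}. There its unit
and counit are analyzed through a one-step formula for univalent-completion
(see Remark~\ref{one.step}), Rezk's theorem that Segal sheaves are Cartesian
closed, and Quillen's Theorems~A and~B. Loubaton~\cite{loubaton} recovers
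Theorem~\ref{main} from a much more general effectivity theorem, developed
with Gray tensor products and two-sided fibrations.

The inductive point of view is known from enriched $\infty$-category
theory~\cite{GH}. Flagged higher categories are recast as iterated enrichments
in~\cite{fusion}, and Reutter--Zetto~\cite[\S7]{RZ} identify non-univalent
enriched $\infty$-categories with flagged univalent ones. To reach
Theorem~\ref{main} that way, one needs the enriched completion theorem and a
comparison of iterated enrichment with $\bTheta_n$. Lemma~\ref{nerve} lets us
run the induction directly on presheaves. We avoid computing the counit by
showing that the nerve is conservative, as
Hebestreit--Steinebrunner~\cite{HS} do for the Rezk nerve.
\end{remark}

\section{Relating Segal sheaves to flags}

We express each notion above in terms of hom-sheaves, and then reduce
Theorem~\ref{main} to three lemmas. Statements that involve $\Hom$, $\cd$
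or $E$ assume $n>0$.

\subsection{Hom-sheaves}

The first lemma is Rezk's (\cite[4.12, 5.3]{rezk-n}). We include its proof.

\begin{lemma}\label{intertwine}
Let $X$ be a Segal sheaf on $\bTheta_n$, and let
$A_1,\dots,A_p\in\PShv(\bTheta_{n-1})$. The map~\eqref{segal.map} extends to
an equivalence
\[
X\bigl([p](A_1,\dots,A_p);x\bigr)~\simeq~
\prod_{0<j\leq p}\Hom_X(x_{j-1},x_j)(A_j)~,
\]
natural in $(X,x)$ and in the $A_j$.
\end{lemma}

\begin{proof}
Each $A_j$ occurs at most once in each summand of~\eqref{wreath}. So
$[p](A_1,\dots,A_p)$ preserves weakly contractible colimits in each variable,
and the left side above carries such colimits to limits. Any colimit can be
made weakly contractible by adjoining an initial vertex with value $\emptyset$
to its diagram.

For $p=1$, the functor $A\mapsto X(\Sigma A;x_0,x_1)$ carries $\emptyset$ to a
point, because $\Sigma\emptyset=\ast\amalg\ast$. It therefore carries all
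colimits to limits, and so is represented by its restriction to
$\bTheta_{n-1}$. That restriction is $\Hom_X(x_0,x_1)$.

For general $p$, restriction to the subobjects $\Sigma A_j$ now gives a map
from left to right. By the first paragraph, we may test it when each $A_j$ is
representable or empty. If all are representable, it is~\eqref{segal.map}. If
$A_j=\emptyset$, then
\[
[p](A_1,\dots,A_p)=[j-1](A_1,\dots,A_{j-1})\amalg[p-j](A_{j+1},\dots,A_p)~,
\]
and we conclude by induction on $p$.
\end{proof}

Call a presheaf $X$ \emph{$E$-local} if $\ob X\to X(E)$ is an equivalence.

\begin{cor}\label{recursion}
\leavevmode
\begin{enumerate}
\item A Segal sheaf is univalent if and only if it is $E$-local and its
hom-sheaves are univalent.
\item For $i>0$, a functor is $i$-connective if and only if it is surjective
on objects and $(i-1)$-connective on hom-sheaves.
\item Constant presheaves are univalent Segal sheaves.
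\item The presheaf $X_{\leq i}$ has the same objects as $X$. It is constant if
$i=0$, and $\Hom_{X_{\leq i}}(x,y)=\Hom_X(x,y)_{\leq i-1}$ if $i>0$. The
functor $(-)_{\leq i}$ preserves $\Shv(\bTheta_n)$ and $\Cat_n$.
\end{enumerate}
\end{cor}

\begin{proof}
For $k>0$, the map $X(c_k)\to X(\Sigma^kE)$ lies over $(\ob X)^2$, and the
map~\eqref{lifting} lies over $(\ob\cC)^2$. By Lemma~\ref{intertwine}, their
fibers are the corresponding maps for $k-1$ and the hom-sheaves. This gives
(1) and (2).

For the constant presheaf at $V$, the map~\eqref{segal.map} is the
identification of a fiber of the diagonal $V\to V^{p+1}$ with a product of
path spaces. Each $\Hom$ is again constant. The presheaf is $E$-local because
the simplicial set $E$ is contractible. So (3) follows from (1) by induction
on $n$.

The first two sentences of (4) follow from the formula for $\tau_i$. Let
$i>0$. The map~\eqref{segal.map} for $X_{\leq i}$ and $T$ is that for $X$ and
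$\tau_iT$. Also $X_{\leq i}(E)\simeq X(E)$, because $E$ is $1$-dimensional.
The last sentence follows by induction on $i$, starting from (3).
\end{proof}

\subsection{Fully faithful maps}

We use the following notion for arbitrary presheaves. This is what will spare
us from proving that exponentials of Segal sheaves are Segal.

\begin{definition}
A map $f\colon X\to Y$ in $\PShv(\bTheta_n)$ is \emph{fully faithful} if
$X\to Y\times_{\cd(\ob Y)}\cd(\ob X)$ is an equivalence. Equivalently,
$X(T;x)\to Y(T;fx)$ is an equivalence for all $T\in\bTheta_n$ and all $x$.
\end{definition}

\begin{observation}\label{ff}
Let $f\colon X\to Y$ be a map of presheaves.
\begin{enumerate}
\item If $g\colon Y\to Z$ is fully faithful, then $f$ is fully faithful if and
only if $gf$ is.
\item If $X$ and $Y$ are Segal, then $f$ is fully faithful if and only if it is
an equivalence on hom-sheaves.
\item If $X$ is Segal, and $f$ is fully faithful and surjective on objects,
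then $Y$ is Segal. Indeed, each tuple of objects in Definition~\ref{segal}
lifts to $X$.
\item If $f$ is fully faithful, then for every presheaf $A$,
\[
X(A)~\simeq~Y(A)\times_{(\ob Y)^{\ob A}}(\ob X)^{\ob A}~.
\]
\item If $f$ is fully faithful, then so is $X^K\to Y^K$ for every presheaf
$K$. Indeed, $T_{\leq0}\times K$ and $T\times K$ have the same objects, so
applying (4) to both gives
\[
X(T\times K)~\simeq~
Y(T\times K)\times_{Y(T_{\leq0}\times K)}X(T_{\leq0}\times K)~.
\]
\end{enumerate}
\end{observation}

The next argument is familiar for complete Segal spaces (\cite[\S7]{rezk},
\cite[\S2]{HS}).

\begin{lemma}\label{whitehead}
Let $f\colon X\to Y$ be a map between $E$-local presheaves. If $f$ is fully
faithful and surjective on objects, then it is an equivalence.
\end{lemma}

\begin{proof}
Observation~\ref{ff}(4) for $A=E$ says that the diagonal
$\ob X\to\ob X\times_{\ob Y}\ob X$ is an equivalence. So $\ob X\to\ob Y$ is a
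surjective monomorphism, hence an equivalence. The map $f$ is a base change of
$\cd(\ob X)\to\cd(\ob Y)$, so it too is an equivalence.
\end{proof}

\subsection{The nerve}

Since the $\infty$-category $[n]$ is the iterated pushout of its consecutive
arrows, the space of maps between two sequences of presheaves is
\begin{equation}\label{zigzag}
\Map(A_\bullet,\cC_\bullet)~\simeq~
\cC_0(A_0)\underset{\cC_1(A_0)}\times\cC_1(A_1)
\underset{\cC_2(A_1)}\times\cdots
\underset{\cC_n(A_{n-1})}\times\cC_n(A_n)~.
\end{equation}

\begin{observation}\label{tautology}
The functor $X\mapsto X_{\leq\bullet}$ preserves colimits, so $\fN$ is its
right adjoint. The unit $X\to\fN(X_{\leq\bullet})$ is an equivalence. Indeed,
each map $X_{\leq i}(T_{\leq i})\to X_{\leq i+1}(T_{\leq i})$ is an
equivalence, so~\eqref{zigzag} reduces to its last factor $X(T)$.
\end{observation}

Objects $x,y$ of $\cC_0$ have images in each $\cC_i$, which we denote by the
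same letters. They determine an $[n-1]$-indexed sequence of presheaves on
$\bTheta_{n-1}$:
\[
\Hom_{\cC_{\bullet+1}}(x,y):=
\bigl(\Hom_{\cC_1}(x,y)\to\dots\to\Hom_{\cC_n}(x,y)\bigr)~.
\]

\begin{lemma}\label{nerve}
Let $\cC_\bullet$ be a sequence of Segal sheaves. Then $\fN(\cC_\bullet)$ is a
Segal sheaf, and there are natural equivalences
\[
\ob\fN(\cC_\bullet)\simeq\ob\cC_0\qquad\text{and}\qquad
\Hom_{\fN(\cC_\bullet)}(x,y)\simeq
\fN\bigl(\Hom_{\cC_{\bullet+1}}(x,y)\bigr)~.
\]
\end{lemma}

\begin{proof}
For $n=0$ the functor $\fN$ is the identity, so let $n>0$. The sequence
$\ast_{\leq\bullet}$ is constant, which gives the first equivalence. Let
$T=[p](S_1,\dots,S_p)$ and $x\in(\ob\cC_0)^{p+1}$. Taking fibers over $x$
in~\eqref{zigzag} gives
\[
\fN(\cC_\bullet)(T;x)~\simeq~
\cC_1(T_{\leq1};x)\underset{\cC_2(T_{\leq1};x)}\times\cdots
\underset{\cC_n(T_{\leq n-1};x)}\times\cC_n(T_{\leq n};x)~.
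\]
For $i>0$ we have
$T_{\leq i}=[p]\bigl((S_1)_{\leq i-1},\dots,(S_p)_{\leq i-1}\bigr)$,
by~\eqref{wreath}. Apply Lemma~\ref{intertwine} to each term, and then
apply~\eqref{zigzag} for $n-1$. The result is
\[
\fN(\cC_\bullet)(T;x)~\simeq~\prod_{0<j\leq p}
\fN\bigl(\Hom_{\cC_{\bullet+1}}(x_{j-1},x_j)\bigr)(S_j)~,
\]
naturally in the $S_j$, with projections given by restriction to the
$\Sigma S_j$. The case $p=1$ is the second equivalence. The general case then
says that~\eqref{segal.map} is an equivalence. Each $\Hom$ is Segal by
induction on $n$.
\end{proof}

\subsection{The adjunction}\label{sec.adjunction}

Write $L\colon\Shv(\bTheta_n)\to\Cat_n$ for \emph{univalent-completion}, the
left adjoint to the inclusion. We construct it in~\S\ref{sec.completion}.
Corollary~\ref{recursion}(4), Observation~\ref{tautology} and
Lemma~\ref{nerve} give an adjunction
\begin{equation}\label{adjunction}
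L\bigl((-)_{\leq\bullet}\bigr)\colon\Shv(\bTheta_n)~\rightleftarrows~
\Fun([n],\Cat_n)\colon\fN~,
\end{equation}
with unit
$X\simeq\fN(X_{\leq\bullet})\to\fN\bigl(L(X_{\leq\bullet})\bigr)$.
Theorem~\ref{main} is a formal consequence of the next three lemmas, which are
proved in~\S\ref{sec.proofs}.

\begin{lemma}\label{lands}
For each Segal sheaf $X$, the sequence $L(X_{\leq\bullet})$ belongs to
$\fCat_n$.
\end{lemma}

\begin{lemma}\label{unit}
For each Segal sheaf $X$, the map
$\fN(X_{\leq\bullet})\to\fN\bigl(L(X_{\leq\bullet})\bigr)$ is an equivalence.
\end{lemma}

\begin{lemma}\label{conservative}
The restriction of $\fN$ to $\fCat_n$ is conservative.
\end{lemma}

\section{Completing a Segal sheaf}\label{sec.completion}

We give a formula for $L$ in~\S\ref{sec.construction}, and verify it in the
rest of this section.

\subsection{The construction}\label{sec.construction}

\begin{definition}
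Let $1\leq k\leq n$, $[m]\in\bDelta$ and $T=[p](S_1,\dots,S_p)\in\bTheta_n$.
Define presheaves of sets, functorially in $[m]$ and $T$, by
\[
Q_1^mT:=T\times E^m~,\qquad
Q_k^mT:=[p](Q_{k-1}^mS_1,\dots,Q_{k-1}^mS_p)\quad\text{for }k>1~.
\]
Define an endofunctor $R_k$ of $\PShv(\bTheta_n)$ by
\[
(R_kX)(T):=\bigl|X(Q_k^\bullet T)\bigr|~.
\]
Since $Q_k^0T=T$, there is a natural map $X\to R_kX$.
\end{definition}

\begin{prop}\label{completion}
For each Segal sheaf $X$ on $\bTheta_n$, the map
\[
\eta_X\colon X\longrightarrow R_1R_2\cdots R_nX
\]
is a univalent-completion. It is surjective on objects and, if $n>0$, it
induces a univalent-completion of each hom-sheaf of $X$.
\end{prop}

\begin{remark}
The construction is not new. For $n=1$ it is Rezk's~\cite[\S14]{rezk}, and the
use of descent and of $E$-homotopies in Lemma~\ref{first} follows him.
Tuominen~\cite{tuominen} extends Rezk's construction to $\bTheta_n$, suspends
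it to each dimension, and combines the results into a completion by a
Dwyer--Kan equivalence. That is, in substance, Proposition~\ref{completion}.
His verification works in Rezk's Cartesian model structures, and compares
local, categorical and Dwyer--Kan equivalences. Here Lemma~\ref{prism} takes
the place of Cartesian closure, and (F3) takes the place of those comparisons.
\end{remark}

\begin{remark}\label{one.step}
Section~2.1 of the first arXiv version of~\cite{AF} proposes the one-step
formula $T\mapsto\operatorname{colim}_{S\in\bTheta_n^{\mathsf{op}}}
X\bigl(T\times\mathsf{E}(S)\bigr)$, where $\mathsf{E}(S)$ is the strict
$n$-groupoid generated by $S$. We cannot use it, because it does not complete
hom-sheaves. Take $n=2$ and $X=\Sigma E$. Every functor
$\mathsf{E}(S)\to X$ is constant. Each cell of $T\times\mathsf{E}(S)$ is a
horizontal composite, in either order, of a cell of $T$ and a cell of
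$\mathsf{E}(S)$. So every functor $T\times\mathsf{E}(S)\to X$ factors uniquely
through $T$. The formula thus returns $X$, which is not univalent.
\end{remark}

\subsection{Conjugating by invertible arrows}

Fix a Segal sheaf $X$. Call an arrow $[1]\to X$ \emph{invertible} if it extends
along $[1]\subset E$. Let $PX\subset X^{[1]}$ be the subpresheaf whose value on
$T$ consists of the components of those maps $T\times[1]\to X$ that are
invertible on $\{j\}\times[1]$ for each object $j$ of $T$.

\begin{lemma}\label{prism}
Both evaluation maps $\ev_0,\ev_1\colon PX\to X$ are fully faithful.
\end{lemma}

\begin{proof}
Let $u\colon a\to b$ be an invertible arrow, $w$ an object, and
$S\in\bTheta_{n-1}$. The Segal conditions for $[2](S,\ast)$ and $[2](\ast,S)$
define composition with $u$:
\begin{equation}\label{whisker}
\Hom_X(w,a)(S)\to\Hom_X(w,b)(S)~,\qquad\Hom_X(b,w)(S)\to\Hom_X(a,w)(S)~.
\end{equation}
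Restriction to $[2](S,S)$ identifies these maps with composition with the image
of $u$ in the Segal space $[q]\mapsto X\bigl([q](S,\dots,S)\bigr)$. An
extension of $u$ over $E$ supplies a homotopy inverse there. By (F4), the
maps~\eqref{whisker} are equivalences.

Now fix $T=[p](S_1,\dots,S_p)$ and invertible arrows $u_i\colon x_i\to y_i$
for $0\leq i\leq p$. The prism $[p]\times[1]$ is the union of the $p+1$
simplices
\[
(0,0)<\dots<(i,0)<(i,1)<\dots<(p,1)~,\qquad0\leq i\leq p~,
\]
each glued to the next along a common face. These gluings are along
monomorphisms, so they are also pushouts of presheaves of spaces. By (F1),
base change along $T\to[p]$ gives
\[
T\times[1]~\simeq~T_0\amalg_TT_1\amalg_T\dots\amalg_TT_p~,
\]
where $T_i:=[p+1](S_1,\dots,S_i,\ast,S_{i+1},\dots,S_p)$.

Put $z^i:=(x_0,\dots,x_{i-1},y_i,\dots,y_p)$, so that $z^0=y$ and $z^{p+1}=x$.
Let $Z_i$ be the fiber over $u_i$ of the restriction to the inserted edge,
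\[
X(T_i;x_0,\dots,x_i,y_i,\dots,y_p)\longrightarrow\Hom_X(x_i,y_i)(\ast)~.
\]
The decomposition of $T\times[1]$ presents $PX(T;u_0,\dots,u_p)$ as the limit
of the zigzag
\[
X(T;z^0)\leftarrow Z_0\to X(T;z^1)\leftarrow\dots\leftarrow Z_p\to
X(T;z^{p+1})~.
\]
The two maps out of $Z_i$ omit the vertex $x_i$ and the vertex $y_i$,
respectively. The projections from the limit to the two ends are $\ev_1$ and
$\ev_0$.

By the Segal condition, every term of the zigzag is a product of $p$ factors,
one for each $S_j$. Each arrow is composition with some $u_i$ on at most one
factor, as in~\eqref{whisker}, and is the identity on the others. So all the
arrows are equivalences, and hence so are both projections.
\end{proof}

\begin{lemma}\label{codiscrete}
For each map $E^\ell\to E^m$, the restriction $X^{E^m}\to X^{E^\ell}$ is fully
faithful.
\end{lemma}

\begin{proof}
Put $K:=E^m$. By Observation~\ref{ff}(1), it suffices to treat the evaluation
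$e\colon X^K\to X$ at an object $v$ of $K$. Let $s\colon X\to X^K$ be induced
by $K\to\ast$, so that $es\simeq\id$.

There is a unique map $K\times[1]\to K$ given on objects by $(j,0)\mapsto v$
and $(j,1)\mapsto j$. Every arrow of $K$ extends over $E$, so this map induces
\[
h\colon X^K\longrightarrow(PX)^K\qquad\text{with}\qquad
\ev_0^K\circ h\simeq se~,\quad\ev_1^K\circ h\simeq\id~.
\]
The maps $\ev_0^K$ and $\ev_1^K$ are fully faithful, by Lemma~\ref{prism} and
Observation~\ref{ff}(5). The second identity then shows that $h$ is fully
faithful, and the first shows that $se$ is. Thus in
\[
X^K(T;x)\xrightarrow{~e~}X(T;ex)\xrightarrow{~s~}X^K(T;s(ex))
\xrightarrow{~e~}X(T;ex)
\]
both composites of two consecutive maps are equivalences. Hence all three maps
are.
\end{proof}

\subsection{One dimension at a time}

\begin{lemma}\label{first}
Let $X$ be a Segal sheaf. Then $X\to R_1X$ is fully faithful and surjective on
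objects, and $R_1X$ is an $E$-local Segal sheaf.
\end{lemma}

\begin{proof}
Put $Y:=R_1X=|X^{E^\bullet}|$ and $G_\bullet:=X(E^\bullet)$. The map
$\ob X=G_0\to|G_\bullet|=\ob Y$ is surjective. Let $T\in\bTheta_n$ have $p+1$
objects. Lemma~\ref{codiscrete} says that every naturality square of
\[
X^{E^\bullet}(T)\longrightarrow G_\bullet^{\,p+1}
\]
is a pullback. By (F1), this map realizes to $Y(T)\to(\ob Y)^{p+1}$. So (F2)
says that each map $X^{E^m}\to Y$ is fully faithful. In particular $X\to Y$
is, and $Y$ is Segal by Observation~\ref{ff}(3).

It remains to see that $Y$ is $E$-local. For a presheaf $Z$, put
$\Phi(Z):=|Z(E^\bullet)|$. Then $\Phi(X)=\ob Y$. By Observation~\ref{ff}(4)
and (F1), the maps $X^{E^m}\to Y$ induce an equivalence
\[
\Phi(X^E)=\bigl|X^{E^\bullet}(E)\bigr|~\simeq~
\bigl|Y(E)\times_{(\ob Y)^2}G_\bullet^{\,2}\bigr|~\simeq~Y(E)~.
\]
This identifies $\ob Y\to Y(E)$ with $\Phi(s)$, where $s\colon X\to X^E$ is
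induced by $E\to\ast$.

We have $\ev_0\circ s\simeq\id$. The map $\min\colon E\times E\to E$ induces a
map $X^E\times E\to X^E$ that restricts to $s\circ\ev_0$ at $0$ and to the
identity at $1$. The functor $\Phi$ preserves finite products, and
$\Phi(E)=\bigl|\{0,1\}^{\bullet+1}\bigr|$ is connected. So
$\Phi(s)\circ\Phi(\ev_0)$ is homotopic to the identity, and $\Phi(s)$ is an
equivalence.
\end{proof}

\begin{lemma}\label{higher}
Let $X$ be a Segal sheaf and $k>1$. Then $R_kX$ is a Segal sheaf. The map
$X\to R_kX$ is an equivalence on objects, and on hom-sheaves it is the natural
map $\Hom_X(x,y)\to R_{k-1}\Hom_X(x,y)$.
\end{lemma}

\begin{proof}
Since $Q_k^m(\ast)=\ast$, we have $\ob R_kX\simeq\ob X$. Let
$T=[p](S_1,\dots,S_p)$. The set of objects of $Q_k^mT$ is $\{0,\dots,p\}$ for
all $m$, so $X(Q_k^\bullet T)$ is a simplicial space over $(\ob X)^{p+1}$. By
(F1) and Lemma~\ref{intertwine},
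\begin{align*}
(R_kX)(T;x)&~\simeq~
\Bigl|\prod_{0<j\leq p}\Hom_X(x_{j-1},x_j)(Q_{k-1}^\bullet S_j)\Bigr|\\
&~\simeq~\prod_{0<j\leq p}\bigl(R_{k-1}\Hom_X(x_{j-1},x_j)\bigr)(S_j)~,
\end{align*}
compatibly with the maps from simplicial degree $0$. The case $p=1$ identifies
each $\Hom$ of $R_kX$. The general case then says that~\eqref{segal.map} is an
equivalence. Each $\Hom$ is Segal by induction on $k$, starting from
Lemma~\ref{first}.
\end{proof}

\subsection{Proof of Proposition~\ref{completion}}

Put $L:=R_1\cdots R_n$. By Lemmas~\ref{first} and~\ref{higher}, this is an
endofunctor of $\Shv(\bTheta_n)$. We induct on $n$. For $n=0$, the functor $L$
is the identity and there is nothing to prove. Let $n>0$.

By Lemma~\ref{higher}, the map $X\to X':=R_2\cdots R_nX$ is an equivalence on
objects. On hom-sheaves it is
\[
\Hom_X(x,y)\longrightarrow R_1\cdots R_{n-1}\Hom_X(x,y)~,
\]
which is a univalent-completion by induction. By Lemma~\ref{first}, the map
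$X'\to R_1X'=LX$ is fully faithful and surjective on objects, and $LX$ is
$E$-local. This proves the second sentence of the proposition. With
Corollary~\ref{recursion}(1), it also shows that $LX$ is univalent.

If $X$ is univalent, then so are its hom-sheaves. In that case $\eta_X$ is
fully faithful, and is an equivalence by Lemma~\ref{whitehead}. Hence the
essential image of $L$ is $\Cat_n$, and $\eta_{LX}$ is an equivalence for
every $X$.

Therefore $L\eta_X\circ\eta_X\simeq\eta_{LX}\circ\eta_X$ is, like $\eta_X$,
surjective on objects and a univalent-completion on hom-sheaves. So $L\eta_X$
is surjective on objects. Any two objects of $LX$ come from objects $x,y$ of
$X$. On their hom-sheaf, $L\eta_X$ is a map under $\Hom_X(x,y)$ between two
univalent-completions of it, hence an equivalence. By Lemma~\ref{whitehead},
$L\eta_X$ is an equivalence. Now (F3) finishes the proof. \qed

\section{Deducing the main result}\label{sec.proofs}

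Let $X$ be a Segal sheaf on $\bTheta_n$. Proposition~\ref{completion} and
Corollary~\ref{recursion}(4) show that $\ob X\to\ob L(X_{\leq i})$ is
surjective for each $i$. For $n>0$ and $x,y\in\ob X$, they also give an
equivalence
\begin{equation}\label{commute}
\Hom_{L(X_{\leq\bullet+1})}(x,y)~\simeq~L(H_{\leq\bullet})~,
\qquad\text{where }H:=\Hom_X(x,y)~,
\end{equation}
of sequences under $\Hom_{X_{\leq\bullet+1}}(x,y)=H_{\leq\bullet}$.

\subsection{Proof of Lemma~\ref{lands}}

Put $\cC_i:=L(X_{\leq i})$. The map $X_{\leq i}\to\cC_i$ factors through
$(\cC_i)_{\leq i}$, which is univalent by Corollary~\ref{recursion}(4). The
universal property of $\cC_i$ then gives a section of
$(\cC_i)_{\leq i}\to\cC_i$. So $\cC_i$ is a retract of an $i$-dimensional
presheaf, and is itself $i$-dimensional.

We show that $\cC_i\to\cC_j$ is $i$-connective for $i\leq j$, by induction on
$i$, for all $n$ and $X$ at once. It is surjective on objects because
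$\ob X\to\ob\cC_j$ is. This settles the case $i=0$. Let $i>0$. Any two objects
of $\cC_i$ come from $X$. By~\eqref{commute}, the map on their hom-sheaf is
$L(H_{\leq i-1})\to L(H_{\leq j-1})$, which is $(i-1)$-connective by induction.
Corollary~\ref{recursion}(2) applies. \qed

\subsection{Proof of Lemma~\ref{unit}}

We induct on $n$, the case $n=0$ being trivial. By Lemma~\ref{nerve}, the map
in question is a map of Segal sheaves. On objects it is
$\ob X_{\leq0}\to\ob L(X_{\leq0})$. This is an equivalence because
$X_{\leq0}$ is constant, hence univalent. On hom-sheaves, by Lemma~\ref{nerve}
and~\eqref{commute}, it is
$\fN(H_{\leq\bullet})\to\fN\bigl(L(H_{\leq\bullet})\bigr)$. This is an
equivalence by induction. So the map is fully faithful and an equivalence on
objects, and is therefore an equivalence. \qed

\subsection{Proof of Lemma~\ref{conservative}}

We again induct on $n$, the case $n=0$ being trivial. Let
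$f_\bullet\colon\cC_\bullet\to\cD_\bullet$ be a morphism in $\fCat_n$ such that
$\fN(f_\bullet)$ is an equivalence. By Lemma~\ref{nerve}, $f_0$ is an
equivalence on objects. Since $\cC_0$ and $\cD_0$ are constant, $f_0$ is an
equivalence.

Let $x,y\in\ob\cC_0$. By Corollary~\ref{recursion}, the map
\[
\Hom_{\cC_{\bullet+1}}(x,y)\longrightarrow\Hom_{\cD_{\bullet+1}}(f_0x,f_0y)
\]
is a morphism in $\fCat_{n-1}$. Its nerve is an equivalence by
Lemma~\ref{nerve}, so it is an equivalence by induction.

Now let $i>0$. Since $\cC_0\to\cC_i$ is surjective on objects, the preceding
paragraph shows that $f_i$ is fully faithful. Since
$\cC_0\simeq\cD_0\to\cD_i$ is surjective on objects, so is $f_i$. By
Lemma~\ref{whitehead}, $f_i$ is an equivalence. \qed

\subsection{Proof of Theorem~\ref{main}}\label{sec.main}

By Lemma~\ref{lands}, the adjunction~\eqref{adjunction} restricts to an
adjunction between $\Shv(\bTheta_n)$ and $\fCat_n$. Its unit is an equivalence
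by Lemma~\ref{unit}. A triangle identity then shows that $\fN$ carries the
counit to an equivalence, so the counit is an equivalence by
Lemma~\ref{conservative}. Thus $\fN\colon\fCat_n\to\Shv(\bTheta_n)$ is an
equivalence, with inverse $X\mapsto L(X_{\leq\bullet})$. \qed

\end{document}
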